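\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{problem}[lemma]{Problem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Restricted permutations and the central limit theorem]
{Permutations without long decreasing subsequences and the central limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05E10, 60B20, 60F05}

\begin{abstract}
We give a short proof of a theorem of \'Sniady: under the Plancherel measure
conditioned on having at most $d$ rows, the rescaled rows of a large Young
diagram converge to the spectrum of a traceless $d\times d$ GUE matrix.
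After a shift of the rows, this measure has a uniformly bounded density with
respect to a multinomial distribution, and the theorem follows from the
ordinary central limit theorem. The proof needs no Stirling formula, no local
limit theorem and no Riemann sums.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Formulation of the problem}
\label{sub:problem}
Fix an integer $d\geq 1$. Choose $\pi_n$ uniformly among the permutations in
$S_n$ which have no decreasing subsequence of length $d+1$, and let
$\lambda_n=(\lambda_{n,1},\dots,\lambda_{n,d})$ be its
Robinson--Schensted--Knuth shape. Thus $\lambda_n$ ranges over the Young
diagrams with $n$ boxes and at most $d$ rows, and $\PP(\lambda_n=\lambda)$ is
proportional to $(\dim\lambda)^2$, where $\dim\lambda$ counts the standard
tableaux of shape $\lambda$. A longest increasing subsequence of $\pi_n$ has
$\lambda_{n,1}$ terms.

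\begin{problem}
How do the rows of $\lambda_n$ fluctuate when $n$ is large?
\end{problem}

The answer is known. The purpose of this note is to reach it by a simpler route.

\subsection{Cases $d=2$ and $d=\infty$}
For two rows, Deutsch, Hildebrand and Wilf \cite{DHW} showed that the limit
law of $\sqrt{8/n}\,(\lambda_{n,1}-n/2)$ is that of the norm of a standard
Gaussian vector in $\R^3$. With no bound on the number of rows, the longest
rows fluctuate like the top eigenvalues of a large matrix from the Gaussian
Unitary Ensemble (GUE) \cite{BDJ,BOO,Oko,Joh}.

\subsection{The main result: arbitrary finite $d$}
A \emph{GUE$_0$ matrix} is a random traceless Hermitian $d\times d$ matrix $B$
with density proportional to $e^{-\frac12\Tr B^2}$. Write $\one=(1,\dots,1)$ and
\[
H=\{x\in\R^d: x_1+\dots+x_d=0\},\qquad
V(x)=\prod_{i<j}\max(x_i-x_j,0)^2 .
\]
The function $V$ is continuous, homogeneous and invariant under translations
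along $\one$. It vanishes unless $x_1>\dots>x_d$. The decreasingly ordered
eigenvalues of $B$ have a density on $H$ proportional to
\begin{equation}
\label{eq:gue}
V(x)\,e^{-|x|^2/2}.
\end{equation}
Indeed, for the GUE the same formula holds on $\R^d$ \cite{Meh}, and removing
the trace projects the vector of eigenvalues orthogonally onto $H$.

\begin{theorem}[\'Sniady \cite{Sni}]
\label{theo:main}
For every fixed $d\geq1$, the random vector
\[
\left(\sqrt{\frac{2d}{n}}\,\Big(\lambda_{n,i}-\frac nd\Big)\right)_{1\le i\le d}
\]
converges in distribution, as $n\to\infty$, to the vector of decreasingly
ordered eigenvalues of a $d\times d$ GUE$_0$ matrix.
\end{theorem}

The proof is in Section \ref{sec:proof}. The first coordinate gives the
following.

\begin{corollary}[\cite{Sni}]
The length of a longest increasing subsequence of $\pi_n$, centered at $n/d$
and multiplied by $\sqrt{2d/n}$, converges in distribution to the top
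eigenvalue of a $d\times d$ GUE$_0$ matrix.
\end{corollary}

\subsection{Earlier proofs}
Up to scaling, the function \eqref{eq:gue} already occurs in Regev's
asymptotics of $\sum_\lambda(\dim\lambda)^2$ \cite{Reg}. \'Sniady \cite{Sni}
writes $\dim\lambda$ as a determinant of iterated differences of Poisson
probabilities. He finds their limits from Stirling's formula, bounds their
tails by a separate argument, and passes to the limit in a Riemann sum.
Matsumoto \cite{Mat} extends the theorem to Jack measures, with a product
formula in place of the determinant and with the same three analytic steps.
Novak \cite{Nov} gets the pointwise asymptotics of $\dim\lambda$ directly
from Stirling's formula and the product formula \eqref{eq:frobenius}, which is
also our starting point. For the domination of the Riemann sums he refers to
\cite{Mat,Reg,Sni}.

Closest in spirit to our argument is the work on a different measure, the
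shape of a random word in $d$ letters. Johansson \cite{Joh} describes it by
Poisson weights multiplied by a squared Vandermonde determinant and proves its
convergence to GUE$_0$. Kuperberg \cite{Kup} explains that convergence as a
central limit theorem in disguise; his proof rests on a local limit theorem
strengthened to allow finite differences and polynomial weights. None of these
limit theorems is used below.

\subsection{Idea of the proof}
In the coordinates $k_i=\lambda_i+d-i$ the probability of a diagram is
proportional to
\[
\frac{1}{k_1!\cdots k_d!}\ \times\ \frac{V(k)}{k_1!\cdots k_d!}.
\]
The point of this note is to give the two factors different roles. We read the
first as a \emph{probability}: it is the multinomial distribution, whose limit
is the standard Gaussian measure on $H$. We read the second as a \emph{test
function}. A single application of the mean value theorem shows that, suitably
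normalized, it is bounded and tends to $V(y)e^{-|y|^2/2}$. For a bounded test
function, weak convergence of the multinomial distribution is all that is
needed. Hence there is no lattice sum to compare with an integral and no
normalizing constant to estimate.

\subsection{Case $d=2$ revisited}
To illustrate this, let $d=2$, $N=n+1$ and $t=(2k_1-N)/\sqrt N$. The first
factor describes $N$ tosses of a fair coin, for which $t$ is asymptotically
standard normal. The second factor becomes $t^2e^{-t^2/2}$ for $t>0$, and zero
otherwise. Together they give the density $t^2e^{-t^2}$ on the half-line, up to
a constant. So $\sqrt2\,t$ behaves like the norm of a standard Gaussian vector
in $\R^3$, in agreement with \cite{DHW}.

\subsection{Final remarks}
Apart from \eqref{eq:gue} and the product formula for $\dim\lambda$, whose
proof we recall at the end, we use two textbook facts \cite[Chapter~2]{vdV}.
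Here $\Rightarrow$ denotes convergence in distribution.
\begin{itemize}
\item \emph{Central limit theorem.} If $X_1,X_2,\dots$ are independent copies
of a bounded random vector with mean $\mu$, then
$(X_1+\dots+X_N-N\mu)/\sqrt N$ converges in distribution to the centered
Gaussian vector with the same covariance as $X_1$.
\item \emph{Slutsky's lemma.} If $Y_n\Rightarrow G$ and the random vectors
$A_n$ tend in probability to a constant $a$, then
$h(Y_n,A_n)\Rightarrow h(G,a)$ for every continuous $h$.
\end{itemize}
The device in Lemma \ref{lem:weight}, comparing a term with the central one
through consecutive ratios, is familiar from proofs of the de Moivre--Laplace
theorem \cite[Chapter~VII]{Fel}. We keep it in an exact form, so that it
supplies a limit and a bound at once.

\section{Proof of the main result}
\label{sec:proof}

For integers $m\geq1$ and $k\geq0$ put
\[
w_m(k)=\frac{m!\,m^{k-m}}{k!}.
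\]

\begin{lemma}
\label{lem:weight}
There is a number $\xi=\xi(k,m)>0$ in the closed interval with endpoints $k$
and $m$ such that
\[
w_m(k)=\exp\left(-\frac{(k-m)(k-m+1)}{2\xi}\right).
\]
\end{lemma}

\begin{proof}
Let $r$ run over the integers with $\min(k,m)<r\leq\max(k,m)$. Then $w_m(k)$
equals $\prod_r (m/r)$ if $k\geq m$, and $\prod_r (r/m)$ if $k<m$. In both cases
\[
-\log w_m(k)=\sum_r|\log r-\log m|,\qquad
\frac{(k-m)(k-m+1)}{2}=\sum_r|r-m|.
\]
By the mean value theorem, $|r-m|=\xi_r\,|\log r-\log m|$ with $\xi_r$ between
$r$ and $m$. So the second sum is $\xi$ times the first, where $\xi$ is a
weighted average of the $\xi_r$. (If both sums vanish, take $\xi=m$.)
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
For $d=1$ both vectors are zero, so let $d\geq2$. Put
\[
\delta=(d-1,\dots,1,0),\qquad N=n+\binom d2,\qquad m=\lceil N/d\rceil .
\]
Throw $N$ balls independently and uniformly into $d$ urns. Let
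$K=(K_1,\dots,K_d)$ be the numbers of balls in the urns, and let
$Y=(K-m\one)/\sqrt m$; we suppress the dependence on $n$. One ball has
covariance matrix $\frac1d(I-\frac1d\one\one^{T})$, which is $\frac1d$ times
the orthogonal projection onto $H$. Since $m=N/d+O(1)$, the central limit
theorem gives $Y\Rightarrow G$, where $G$ has density proportional to
$e^{-|y|^2/2}$ on $H$.

\smallskip
\emph{Change of measure.}
The map $\lambda\mapsto k=\lambda+\delta$ is a bijection from the possible
values of $\lambda_n$ onto the strictly decreasing values of $K$. Frobenius'
formula reads
\begin{equation}
\label{eq:frobenius}
\dim\lambda=\frac{n!}{k_1!\cdots k_d!}\prod_{i<j}(k_i-k_j).
\end{equation}
Hence, for every value $k$ of $K$, up to factors independent of $k$,
\[
\PP(\lambda_n+\delta=k)\ \propto\ \frac{V(k)}{(k_1!\cdots k_d!)^2}
\ \propto\ \PP(K=k)\;V\Big(\frac{k-m\one}{\sqrt m}\Big)\prod_i w_m(k_i),
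\]
because $\PP(K=k)\propto1/(k_1!\cdots k_d!)$ and $\prod_i m^{k_i-m}=m^{N-dm}$.
Thus the vector $Z=(\lambda_n+\delta-m\one)/\sqrt m$ satisfies, for every
bounded continuous $\phi\colon\R^d\to\R$,
\begin{equation}
\label{eq:change}
\E\,\phi(Z)=\frac{\E[\phi(Y)\,W]}{\E[W]},
\qquad\text{where } W=V(Y)\prod_i w_m(K_i).
\end{equation}

\smallskip
\emph{The weight is bounded.}
Let $\xi_i=\xi(K_i,m)$. By Lemma \ref{lem:weight},
\begin{equation}
\label{eq:W}
W=V(Y)\exp\left(-\frac12\sum_i\frac{m}{\xi_i}\,
Y_i\Big(Y_i+\frac1{\sqrt m}\Big)\right).
\end{equation}
Since $K_i\leq N\leq dm$, we have $m/\xi_i\geq1/d$. Also
$Y_i(Y_i+1/\sqrt m)\geq0$, being a product of two consecutive integers divided
by $m$. Therefore
\[
0\leq W\leq\sup_{y\in\R^d}\;V(y)\exp\Big(-\frac1{2d}\sum_i\big(y_i^2-|y_i|\big)\Big).
\]
The supremum does not depend on $n$, and it is finite because $V$ grows
polynomially.

\smallskip
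\emph{The limit.}
We have $|\xi_i/m-1|\leq|Y_i|/\sqrt m$, so $m/\xi_i\to1$ in probability. By
\eqref{eq:W} and Slutsky's lemma,
\[
\phi(Y)\,W\ \Rightarrow\ \phi(G)\,V(G)\,e^{-|G|^2/2}.
\]
These random variables are uniformly bounded, so their expectations converge.
Applying this to $\phi$ and to the constant $1$ in \eqref{eq:change}, we get
\[
\E\,\phi(Z)\ \longrightarrow\
\frac{\E\big[\phi(G)V(G)e^{-|G|^2/2}\big]}{\E\big[V(G)e^{-|G|^2/2}\big]}
=\frac{\int_H\phi(y)\,V(y)\,e^{-|y|^2}\,dy}{\int_H V(y)\,e^{-|y|^2}\,dy},
\]
the denominators being positive. The substitution $x=\sqrt2\,y$ shows that the
limit law of $\sqrt2\,Z$ is \eqref{eq:gue}. Finally, $m=n/d+O(1)$ gives
\[
\sqrt{\frac{2d}{n}}\,\Big(\lambda_{n,i}-\frac nd\Big)
=\big(\sqrt2+o(1)\big)Z_i+o(1)
\]
with deterministic error terms, and the theorem follows.
\end{proof}

\begin{remark}
For completeness we recall the classical proof of \eqref{eq:frobenius}; compare
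\cite[\S4.1]{FH}. Let $a_n(k)$ be the coefficient of $z_1^{k_1}\cdots z_d^{k_d}$
in the antisymmetric polynomial
\[
(z_1+\dots+z_d)^n\prod_{i<j}(z_i-z_j)=(z_1+\dots+z_d)^n\det\big[z_i^{\,d-j}\big].
\]
Then $a_0(\delta)=1$ and $a_n(k)=\sum_i a_{n-1}(k-e_i)$, where $e_1,\dots,e_d$
is the standard basis. A term vanishes if $k-e_i$ has a negative entry or two
equal entries. For $k=\lambda+\delta$ the remaining terms correspond to the
corners of $\lambda$. This is the recursion for $\dim\lambda$ obtained by
deleting the largest entry of a tableau, so $\dim\lambda=a_n(k)$. By the
multinomial theorem, with $1/r!=0$ for $r<0$,
\[
a_n(k)=n!\,\det\Big[\frac1{(k_i-d+j)!}\Big]
=\frac{n!}{k_1!\cdots k_d!}\,\det\Big[\frac{k_i!}{(k_i-d+j)!}\Big].
\]
Column $j$ of the last matrix consists of the values at $k_1,\dots,k_d$ of a
monic polynomial of degree $d-j$. Its determinant is therefore
$\det[k_i^{\,d-j}]=\prod_{i<j}(k_i-k_j)$.
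\end{remark}

\end{document}
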